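\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,esint}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\re}{\mathbb{R}}
\newcommand{\rn}{\mathbb{R}^n}
\newcommand{\norm}[1]{\lVert #1\rVert}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Div}{div}

\begin{document}

\title[The variation bound for radial maximal functions]
{A short proof of the variation bound for the maximal function of a radial function}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short elementary proof of Luiro's inequality
$\norm{DMf}_1\leq C_n\norm{Df}_1$ for the non-centered Hardy--Littlewood
maximal operator $M$ and radial $f\in W^{1,1}(\rn)$. For $n\geq2$ the proof
yields the best constant.
\end{abstract}

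\maketitle

\section{Introduction}

For $f\in L^1_{loc}(\rn)$, the non-centered Hardy--Littlewood maximal
function is
\[
Mf(x)=\sup_{B\ni x}\frac{1}{|B|}\int_B|f(y)|\,dy
=:\sup_{B\ni x}\fint_B|f|\,,
\]
where $B$ runs over the open balls. By the work of Kinnunen \cite{Ki}, both
$M$ and its centered variant are bounded on $W^{1,p}(\rn)$ when $p>1$. The
$W^{1,1}$-problem of Haj{\l}asz and Onninen \cite{HO} asks whether, for
$f\in W^{1,1}(\rn)$, the maximal function is weakly differentiable and
\begin{equation}\label{problem}
\norm{DMf}_1\leq C_n\norm{Df}_1\,.
\end{equation}
Since $Mf$ is not integrable unless $f=0$, the conclusion
``$Mf\in W^{1,1}(\rn)$'' that is sometimes stated in this context has to be
read as $Mf\in W^{1,1}_{loc}(\rn)$ and $DMf\in L^1(\rn)$.

On the line, \eqref{problem} is due to Tanaka \cite{Ta}, with the best
constant $1$ found by Aldaz and P\'erez L\'azaro \cite{AP}, and to Kurka
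\cite{Ku} for the centered operator. In higher dimensions Weigt has proved
its analogues for characteristic functions \cite{We1} and for non-centered
cubes \cite{We2}. The recent preprints \cite{OA} and \cite{Lo} announce a
solution for the centered operator; they are not used here.

Luiro \cite{Lu} proved \eqref{problem} for all radial $f\in W^{1,1}(\rn)$.
His proof, the only one known to us, rests on formulas for $DMf$ in terms of
optimal balls. Small balls are handled by two auxiliary maximal operators
and a decomposition into dyadic annuli, and large balls by a case analysis
according to their position.

The purpose of this paper is to prove Luiro's theorem (Theorem \ref{main})
without any of these tools. Let $f\geq0$, and write $f(t)$, $u(t)$ and $m(t)$
for the values of $f$, $Mf$ and $M\chi_{B(0,1)}$ on the sphere $|x|=t$. We
need only two inequalities, valid for each $T>0$:
\begin{align}
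u(T)&\leq\int_0^\infty (f')^-(s)\,m(T/s)\,ds\,,\label{size}\\
\Var(u;[T,\infty))&\leq u(T)+2\int_T^\infty (f')^+(s)\,ds\,.\label{tail}
\end{align}
The first holds because $f$ lies below a superposition of characteristic
functions of balls. The second holds because a ball cannot cross a sphere on
which $Mf$ is smaller than the average over that ball. Inserting
\eqref{size} into \eqref{tail} and integrating against $d(T^{n-1})$ gives
\eqref{problem}. For $n\geq 2$ the resulting constant is
\begin{equation}\label{K}
K_n:=(n-1)\int_0^\infty m(t)\,t^{n-2}\,dt\,,
\end{equation}
and it cannot be improved (Corollary \ref{sharp}). We have not found this
last fact in the literature.

The closest earlier argument is that of Carneiro and Gonz\'alez-Riquelme
\cite[Section 2.1]{CGR}. For the heat and Poisson maximal functions of a
radial function, they bound the $L^1$-norm of the gradient by
$\norm{Df}_1+(n-1)\int Mf(x)|x|^{-1}dx$, and then estimate the last integral
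\emph{by Luiro's theorem}. The integrated form of \eqref{tail} is an
inequality of the same kind for $M$ itself. Our observation is that the
integral can be estimated directly by \eqref{size}, so that Luiro's theorem
becomes a consequence rather than an input. Working on half-lines also
spares us the analysis of the components of $\{Mf>f\}$ and the approximation
of $f$.

The individual devices have precedents as well. The maximum principle behind
\eqref{tail} comes from the one-dimensional theory \cite{Ta,AP}, and a radial
version appears in \cite{Lu}. Deducing absolute continuity from the
Banach--Zarecki theorem is an idea of \cite{AP}. In their work on centered
operators, Carneiro and Weigt \cite{CW} reduce radially decreasing functions
to the characteristic function of a ball, and also control a variation
through the positive increments.

\subsection*{Question}
Can a non-radial $f\in W^{1,1}(\rn)$, $n\geq2$, satisfy
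$\norm{DMf}_1>K_n\norm{Df}_1$?

\section{Preliminaries and general facts}

We write $a^{\pm}=\max\{\pm a,0\}$, $\omega_n=|B(0,1)|$ and
$\sigma_n=n\omega_n$. The variation $\Var(u;I)$ of a function $u$ on an
interval $I$ is the supremum of $\sum_i|u(t_i)-u(t_{i-1})|$ over all
$t_0<\dots<t_N$ in $I$. For locally absolutely continuous $u$ it equals
$\int_I|u'|$. We use the following classical result (see
\cite[Chapter IX]{Na}, and also \cite[Lemma 3.2]{AP}).

\begin{theorem}[Banach--Zarecki]\label{BZ}
A real function on a compact interval is absolutely continuous if and only
if it is continuous, has bounded variation and maps null sets to null sets.
\end{theorem}

The next two facts are standard. Let $M_\delta$ be defined like $M$, but
using only the balls of radius at least $\delta>0$.

\begin{proposition}\label{lip}
If $f\in W^{1,1}(\rn)$, then $M_\delta f$ is Lipschitz.
\end{proposition}

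\begin{proof}
$M_\delta f$ is the supremum of the functions
$x\mapsto\fint_{B(z,r)}|f(x+y)|\,dy$ with $r\geq\delta$ and $|z|<r$. Each of
them is bounded by $\norm{f}_1/(\omega_n\delta^n)$ and has Lipschitz constant
at most $\norm{Df}_1/(\omega_n\delta^n)$, because
$\norm{f(\cdot+h)-f}_1\leq|h|\norm{Df}_1$.
\end{proof}

\begin{proposition}\label{ball}
For $t>0$ we have $m(t)\leq\min\{1,(3/t)^n\}$. Consequently
$K_n\leq n3^{n-1}$ for $n\geq2$.
\end{proposition}

\begin{proof}
Clearly $m\leq1$. If $|x|=t\geq3$, a ball that contains $x$ and meets
$B(0,1)$ has radius $r\geq(t-1)/2\geq t/3$, and the average of
$\chi_{B(0,1)}$ over it is at most $r^{-n}$. Splitting \eqref{K} at $t=3$
gives $K_n\leq 3^{n-1}+(n-1)3^{n-1}$.
\end{proof}

\section{The $W^{1,1}$-problem in the radial case}

\subsection*{Radial profiles}
Let $f\in W^{1,1}(\rn)$ be radial. Replacing $f$ by $|f|$ leaves $Mf$
unchanged and does not increase $\norm{Df}_1$, so we assume $f\geq0$. After
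a modification on a null set, $f(x)$ is a locally absolutely continuous
function of $t=|x|\in(0,\infty)$, again denoted by $f$, and
\[
\norm{Df}_1=\sigma_n\int_0^\infty|f'(t)|\,t^{n-1}\,dt\,.
\]
Thus $f(t)$ has a limit as $t\to\infty$, which is $0$ since $f\in L^1(\rn)$.
The function $Mf$ is radial, and we write $Mf(x)=u(|x|)$. By the continuity
of $f$ we have $f\leq u$ at every point of $(0,\infty)$.

\begin{lemma}\label{lemsize}
For every $T>0$, inequality \eqref{size} holds and $u(T)<\infty$.
\end{lemma}

\begin{proof}
For $y\neq0$,
\[
f(y)=-\int_{|y|}^\infty f'(s)\,ds
\leq\int_0^\infty(f')^-(s)\,\chi_{B(0,s)}(y)\,ds\,.
\]
Let $|x|=T$ and average this over a ball $B\ni x$. Since
$\fint_B\chi_{B(0,s)}\leq M\chi_{B(0,s)}(x)=m(T/s)$, we get \eqref{size}. Its
right-hand side is finite because $m(T/s)\leq(3s/T)^{n-1}$ by Proposition
\ref{ball}.
\end{proof}

\begin{lemma}\label{lemtail}
For every $T>0$, inequality \eqref{tail} holds.
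\end{lemma}

\begin{proof}
Set $u(\infty):=0$. We first show that for $0<a<b<c\leq\infty$,
\begin{equation}\label{peak}
u(b)>\max\{u(a),u(c)\}\quad\Longrightarrow\quad
u(b)-u(a)\leq\int_a^c(f')^+\,.
\end{equation}
Let $|x|=b$. To compute $Mf(x)$ it is enough to use the balls $B\ni x$ with
$\fint_Bf>\max\{u(a),u(c)\}$. By the definition of $M$, such a ball contains
no point $y$ with $|y|=a$ or $|y|=c$. Being connected, it lies in
$\{a<|y|<c\}$. On this set
\[
f\leq f(a)+\int_a^c(f')^+\leq u(a)+\int_a^c(f')^+\,,
\]
and \eqref{peak} follows.

Next, we claim that if $T\leq a_1<b_1\leq a_2<\dots\leq a_k<b_k<\infty$, then
\begin{equation}\label{rises}
\sum_{j=1}^k\big(u(b_j)-u(a_j)\big)\leq\int_T^\infty(f')^+\,.
\end{equation}
If $u(b_j)\leq u(a_j)$ for some $j$, delete the interval $[a_j,b_j]$. If
$u(b_j)\leq u(a_{j+1})$ for some $j<k$, replace $[a_j,b_j]$ and
$[a_{j+1},b_{j+1}]$ by $[a_j,b_{j+1}]$. Either operation lowers $k$ and does
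not decrease the sum. We may therefore assume that
$u(b_j)>\max\{u(a_j),u(a_{j+1})\}$ for all $j$, where $a_{k+1}:=\infty$.
Then $a_j<b_j<a_{j+1}$, and adding up \eqref{peak} for these triples proves
\eqref{rises}.

Finally, let $T=t_0<\dots<t_N$ and $\Delta_i=u(t_i)-u(t_{i-1})$. Apply
\eqref{rises} to the intervals $[t_{i-1},t_i]$ with $\Delta_i>0$. Since
$|\Delta_i|=2\Delta_i^+-\Delta_i$ and $u(t_N)\geq0$, we obtain
\[
\sum_i|\Delta_i|=u(T)-u(t_N)+2\sum_i\Delta_i^+
\leq u(T)+2\int_T^\infty(f')^+\,.\qedhere
\]
\end{proof}

\begin{lemma}\label{lemac}
The function $u$ is locally absolutely continuous on $(0,\infty)$.
\end{lemma}

\begin{proof}
Write $M_{1/k}f(x)=u_k(|x|)$ for $k\in\mathbb N$. Each $u_k$ is Lipschitz by
Proposition \ref{lip}. Considering separately the balls of radius less than
$1/k$, we see that for $t>2/k$,
\[
\max\{f(t),u_k(t)\}\leq u(t)\leq
\max\Big\{\sup_{|s-t|<2/k}f(s),\,u_k(t)\Big\}\,.
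\]
As $f$ is continuous, this has two consequences. First,
$\max\{f,u_k\}\to u$ locally uniformly, so $u$ is continuous. Second, if
$u(t)>f(t)$, then $u(t)=u_k(t)$ for large $k$. Hence
$u(E)\subset f(E)\cup\bigcup_ku_k(E)$ for every $E\subset(0,\infty)$, and so
$u$ maps null sets to null sets. By Lemmas \ref{lemsize} and \ref{lemtail},
$u$ has bounded variation on compact subintervals of $(0,\infty)$, and
Theorem \ref{BZ} applies.
\end{proof}

The main theorem now follows by one integration.

\begin{theorem}\label{main}
Let $n\geq1$ and let $f\in W^{1,1}(\rn)$ be radial. Then
$Mf\in W^{1,1}_{loc}(\rn)$ and
\[
\norm{DMf}_1\leq C_n\norm{Df}_1\,,
\]
where $C_1=2$ and $C_n=\max\{2,K_n\}\leq n3^{n-1}$ for $n\geq2$.
\end{theorem}

\begin{proof}
By the three lemmas, for every $T>0$,
\[
\int_T^\infty|u'(s)|\,ds\leq\int_0^\infty(f')^-(s)\,m(T/s)\,ds
+2\int_T^\infty(f')^+(s)\,ds\,.
\]
If $n\geq2$, multiply by $(n-1)T^{n-2}$ and integrate over $T>0$. Tonelli's
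theorem, with the substitution $T=st$ in the first term on the right, gives
\[
\int_0^\infty|u'(s)|\,s^{n-1}\,ds\leq
\int_0^\infty\big(K_n(f')^-(s)+2(f')^+(s)\big)s^{n-1}\,ds\,.
\]
If $n=1$, use $m\leq1$ and let $T\to0$ to get the same inequality with
$K_1:=1$. In both cases the vector field $G(x):=u'(|x|)\,x/|x|$ satisfies
$\norm{G}_1\leq C_n\norm{Df}_1$.

It remains to check that $G$ is the weak gradient of $Mf$ on all of $\rn$.
For $0<|x|<R$,
\[
Mf(x)=u(R)-\int_0^Ru'(s)\,\chi_{B(0,s)}(x)\,ds\,.
\]
Since $\int_0^R|u'(s)|s^n\,ds<\infty$, this shows that $Mf\in L^1(B(0,R))$.
For $\phi\in C_c^\infty(B(0,R);\rn)$, Fubini's theorem and the divergence
theorem then give
\[
\int Mf\,\Div\phi\,dx
=-\int_0^Ru'(s)\int_{\partial B(0,s)}\phi\cdot\frac{x}{|x|}\,
d\mathcal H^{n-1}\,ds
=-\int G\cdot\phi\,dx\,.\qedhere
\]
\end{proof}

\begin{corollary}\label{sharp}
For $n\geq2$, the best constant in \eqref{problem} for radial functions is
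$K_n$, and $2^n-1\leq K_n\leq n3^{n-1}$.
\end{corollary}

\begin{proof}
We have $m=1$ on $(0,1)$. If $|x|=t\geq1$ and $r>(t+1)/2$, some ball of
radius $r$ contains both $x$ and $B(0,1)$, so $m(t)\geq2^n(t+1)^{-n}$. Hence
\[
K_n\geq1+2^n(n-1)\int_1^\infty\frac{t^{n-2}}{(t+1)^n}\,dt
=1+2^n(1-2^{1-n})=2^n-1\,.
\]
In particular $K_n>2$, so $C_n=K_n$ in Theorem \ref{main}.

Conversely, let $\varepsilon>0$ and let $f(t)$ equal $1$ on $(0,1]$, vanish
on $[1+\varepsilon,\infty)$ and be linear in between. Then
$\norm{Df}_1\leq\sigma_n(1+\varepsilon)^{n-1}$ and
$m(t)\leq u(t)\leq m(t/(1+\varepsilon))$. Thus $u(t)\to0$ as $t\to\infty$,
and $\int_T^\infty|u'|\geq u(T)\geq m(T)$. Integrating against
$(n-1)T^{n-2}\,dT$ gives $\norm{DMf}_1\geq\sigma_nK_n$. Letting
$\varepsilon\to0$ shows that no constant smaller than $K_n$ is admissible.
\end{proof}

\end{document}
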